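\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\jJ}{\mathcal{J}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\tV}{\widetilde V}
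\newcommand{\tW}{\widetilde W}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Decay of the stochastic linear Schr\"odinger equation in all dimensions with large multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove dispersive estimates for the linear Schr\"odinger equation on $\RR^d$ with a multiplicative noise of arbitrary size, white in time and localised in space. For $d\ge2$, the $L^1\to L^\infty$ norm of the random propagator decays at the free rate $t^{-d/2}$ in every moment. For $d=1$, solutions decay at the free rate in $L^q$ for all $q<\infty$, and the exact rate at $q=\infty$ is $t^{-1/2}\sqrt{\log t}$. This determines the full range of validity of an estimate which Fan and Xu proved for small noise, $d\ge3$ and $q<\infty$.
\end{abstract}

\section{Introduction}

\subsection{Statement of the result}

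Fix $d\ge1$ and a real-valued $V\in\sS(\RR^d)$ which is not identically zero. We study the It\^o equation
\begin{equation}\label{eq:main}
i\partial_t\Psi+\Delta\Psi=V\Psi\dot B-\frac i2V^2\Psi,\qquad \Psi(0,\cdot)=f,
\end{equation}
driven by a real Brownian motion $B$ with natural filtration $(\fF_t)$. There is no smallness assumption on $V$. Mass is conserved almost surely, so $\Psi(t)=U(t)f$ for a random isometry $U(t)$ of $L^2(\RR^d)$. Our main result is as follows.

\begin{thm}\label{th:main}
Let $\rho\in[1,\infty]$, $q\in[2,\infty]$ and $\frac1p+\frac1q=1$. The estimate
\begin{equation}\label{eq:decay}
\|\Psi(t)\|_{L^\rho_\omega L^q_x}\lesssim_{\rho,q,V}t^{-d(\frac12-\frac1q)}\|f\|_{L^p_x},\qquad t>0,\quad f\in\sS(\RR^d),
\end{equation}
holds if and only if either $q=2$, or $\rho<\infty$ and $(d,q)\ne(1,\infty)$.
\end{thm}

At $q=\infty$ we obtain the exact rate in every dimension, even with the supremum over initial data inside the expectation. Set
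\[
\ell_1(t)=\sqrt{\log(2+t)},\qquad \ell_d(t)=1\quad\text{for }d\ge2.
\]

\begin{thm}\label{th:endpoint}
For every $d\ge1$ and $\rho\in[1,\infty)$, we have, uniformly in $t>0$,
\[
\Big\|\,\|U(t)\|_{L^1\to L^\infty}\Big\|_{L^\rho_\omega}\;\asymp\;\sup_{0\ne f\in\sS}\frac{\|\Psi(t)\|_{L^\rho_\omega L^\infty_x}}{\|f\|_{L^1_x}}\;\asymp\; t^{-d/2}\,\ell_d(t).
\]
\end{thm}

The case $\rho=\infty$ of Theorem~\ref{th:main} is settled by the next statement.

\begin{prop}\label{pr:nodecay}
There is $f\in\sS(\RR^d)$ such that $\inf_{t>0}\|\Psi(t)\|_{L^\infty_\omega L^q_x}>0$ for every $q\in[2,\infty]$.
\end{prop}

\begin{rem}\label{rem:interp}
The Riesz--Thorin theorem, applied pathwise, gives $\|U(t)\|_{L^p\to L^q}\le\|U(t)\|_{L^1\to L^\infty}^{1-2/q}$. For $d\ge2$, Theorem~\ref{th:endpoint} therefore implies \eqref{eq:decay} for $\rho<\infty$, with the operator norm inside the expectation. For $d=1$ and $2<q<\infty$, we prove the bound without logarithm only for deterministic $f$.
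\end{rem}

\subsection{Background and motivation}

The free group $e^{it\Delta}$ maps $L^p$ to $L^q$ with norm $O(|t|^{-d(\frac12-\frac1q)})$. For a time-independent potential, the same bound holds on the continuous spectral subspace under suitable assumptions. We refer to \cite{JSS91} for $d\ge3$, to \cite{GS04} for $d=1$ and to \cite{Sch05} for $d=2$. A large potential may have bound states, and these do not decay.

For the stochastic equation, Fan and Xu \cite{FX18} proved \eqref{eq:decay} for $d\ge3$ and $\rho,q<\infty$, with $V$ replaced by $\delta V$ and $\delta$ below a threshold depending on $\rho$ and $q$. Their proof is perturbative. It uses the integrability of $t^{-d/2}$ at infinity and Burkholder's inequality in $L^q$, which excludes $d\le2$ and $q=\infty$. Fan, Xu and Zhao \cite{FXZ21} later proved global Strichartz estimates and nonlinear scattering for $d=3$, again for small noise. Noise that decays in time is treated in \cite{HRZ18,FZ20}.

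Results without smallness are available for a different model, in which the potential is a function of a Markov process. Pillet \cite{Pil85,Pil86} proved a RAGE theorem and asymptotic completeness in that setting. For $d\ge3$ and a non-degenerate stationary Markov process on a compact space, Beceanu and Soffer \cite{BS19} proved Strichartz estimates and the second moment bound $\EE\|\psi(t)\|_{L^2+L^\infty}^2\lesssim\scal t^{-d}\|\psi(0)\|^2_{L^1\cap L^2}$. These results do not cover white noise, higher moments, the $L^1\to L^\infty$ norm or low dimensions.

\subsection{Outline of the proof}

As in \cite{FZ20,FXZ21}, we treat the It\^o correction as a damping term. With $W=V^2/2$ and $S(t)=e^{t(i\Delta-W)}$, we have
\begin{equation}\label{eq:duhamel}
\Psi(t)=S(t)f-i\int_0^tS(t-s)V\Psi(s)\dd B_s .
\end{equation}
We first prove dispersive and local decay estimates for $S$ in every dimension. The tools are a Wiener-type theorem, as in \cite{BS19}, and the usual separation of a rank-one singularity at zero energy when $d\le2$ \cite{JN01,Sch05}. Decay for dissipative Schr\"odinger semigroups was studied earlier in \cite{Wan12}; we give a direct proof of what we need.

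The substitute for smallness is Lemma~\ref{le:invert}, which inverts the stochastic Volterra operator in \eqref{eq:duhamel} in $L^\rho_\omega L^2_t$ for every $\rho$. It rests on mass conservation and on a RAGE argument in the manner of \cite{Pil85}. Commuting with a slowly varying weight, an idea from the theory of matrices with off-diagonal decay \cite{Jaf90}, turns it into a bound at each fixed time.

To reach $q=\infty$, we divide the kernel of $U(t)$ by the free kernel. We split the quotient according to its dependence on the two halves of $[0,t]$, as in Hoeffding's decomposition \cite{Hoe48}. Time reversal and Kolmogorov's criterion then control the supremum in both variables. In dimension one the quotient contains a random Fourier integral, and the factor $\sqrt{\log t}$ has the same origin as in the theorem of Salem and Zygmund \cite{SZ54}.

We use the following form of Burkholder's inequality, see \cite{Brz97}.

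\begin{prop}[Burkholder]
Let $X$ be a separable Hilbert space, or $L^q$ with $2\le q<\infty$. For $2\le\rho<\infty$ and progressively measurable $\Phi$,
\[
\Big\|\sup_{r\le t}\Big\|\int_0^r\Phi\dd B\Big\|_X\Big\|_{L^\rho_\omega}\lesssim\|\Phi\|_{L^\rho_\omega L^2([0,t];X)}\le\Big(\int_0^t\|\Phi(s)\|^2_{L^\rho_\omega X}\dd s\Big)^{1/2}.
\]
\end{prop}

\subsection*{Organisation of the article}

Section~\ref{sec:nodecay} proves Proposition~\ref{pr:nodecay}. Section~\ref{sec:prelim} contains the estimates for $S$ and for the stochastic Volterra equation. In Section~\ref{sec:main} we study the kernel of $U(t)$ and prove both theorems for $d\ge2$. Section~\ref{sec:one} treats $d=1$.

\subsection*{Notation}

We write $\scal x=(1+|x|^2)^{1/2}$, $E(t)=e^{it\Delta}$, $G_t(x)=(4\pi it)^{-d/2}e^{i|x|^2/4t}$ and $G_t^y=G_t(\cdot-y)$. The symbol $\|\cdot\|$ denotes the $L^2_x$ norm or the corresponding operator norm, and $(\cdot,\cdot)$ is the inner product. For a scalar or $L^2_x$-valued random variable, $\|\cdot\|_\rho$ is its $L^\rho_\omega$ norm. In upper bounds we may and do assume $4\le\rho<\infty$. Implicit constants may depend on $d,V,\rho,q$. We put
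\[
w=\scal x^{-d-4},\qquad \tV=V/w,\qquad \tW=W/w^2,\qquad n=\max(d,2),
\]
and let $k(t)$ be $\scal t^{-3/2}$ if $d=1$, $\scal t^{-1}\log^{-2}(2+t)$ if $d=2$, and $\scal t^{-d/2}$ if $d\ge3$. Then $k$ is integrable, $k(t)\lesssim\scal t^{-n/2}$, and for $t\ge1$
\begin{equation}\label{eq:conv}
\int_1^tk(t-s)s^{-d/2}\dd s\lesssim t^{-d/2},\qquad \int_1^t\scal{t-s}^{-n}s^{-d}\dd s\lesssim t^{-d}.
\end{equation}

\section{Proof of Proposition~\ref{pr:nodecay}}\label{sec:nodecay}

Since $V\ne0$, there is $\lambda\in\RR$ such that $H=-\Delta+\lambda V$ has a negative eigenvalue $e_0$. Let $f\in\sS$ be a normalised eigenfunction. Put $Y_s=B_s-\lambda s$ and $\chi(s)=e^{-ie_0s}e^{-iVY_s}f$. In It\^o's formula for $(\chi,\Psi)$ the martingale terms and the terms containing $V^2$ cancel, so
\[
\Big|\frac{\rm d}{{\rm d}s}(\chi(s),\Psi(s))\Big|\le\|(H-e_0)\chi(s)\|=\big\|[\Delta,e^{-iVY_s}]f\big\|\lesssim|Y_s|+Y_s^2 .
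\]
For small $c>0$, we thus have $|(\chi(t),\Psi(t))|\ge\frac12$ on the event $\{\sup_{s\le t}|Y_s|\le c/\scal t\}$, which has positive probability. On this event, H\"older's inequality gives $\|\Psi(t)\|_{L^q}\ge(2\|f\|_{L^p})^{-1}$. \qed

\section{Preliminary bounds}\label{sec:prelim}

\subsection{The damped semigroup}

Since $W$ is bounded, $S$ extends to a group. The first lemma uses the Fourier expansion argument of \cite{JSS91}.

\begin{lem}\label{le:short}
For $|s|\le4$, the operator $E(-s)S(s)$ and its inverse are uniformly bounded on $L^1$ and on $L^\infty$.
\end{lem}

\begin{proof}
The operator $E(-s)e^{i\xi\cdot x}E(s)$ is a translation composed with a modulation. Hence $E(-s)WE(s)$ has norm $O(\|\widehat W\|_{L^1})$ on both spaces, and the Dyson series converge.
\end{proof}

\begin{prop}\label{pr:damped}
Let $\Sigma(t)=wS(t)w$. For $t>0$ the operator $\Sigma(t)$ is compact, and
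\begin{equation}\label{eq:S}
\|\Sigma(t)\|\lesssim k(t),\qquad \|S(t)\|_{L^1\to L^\infty}\lesssim t^{-d/2}.
\end{equation}
If $d\le2$, then in addition
\begin{equation}\label{eq:cancel}
\int_0^\infty\Sigma(t)\tW w\dd t=w .
\end{equation}
\end{prop}

\begin{proof}
In this proof, convolutions are taken on $[0,\infty)$ and hats denote Laplace transforms. Let $\aA$ be the convolution algebra of measures $A_0\delta_0+A(t)\dd t$ with values in the bounded operators on $L^2$ and with $\|A(t)\|\lesssim k(t)$. We use the Paley--Wiener lemma \cite[Theorem~0.7]{Pru93}: if $\lL$ is a Bochner integrable operator-valued function and $1+\widehat\lL(\lambda)$ is invertible for all $\Re\lambda\ge0$, then $\delta_0+\lL$ has a convolution inverse $\delta_0+R$ with $R$ integrable.

\smallskip\noindent\emph{Step 1: local decay.}
Let $K(t)=wE(t)w$. Duhamel's formula reads $(\delta_0+K\tW)*\Sigma=K$. For $t>0$ the operator $K(t)$ is compact and norm continuous, and so is $\Sigma(t)$. For $\Re\lambda>0$, the operator $\widehat K(\lambda)=w(\lambda-i\Delta)^{-1}w$ is accretive, that is, $\Re(h,\widehat K(\lambda)h)\ge0$.

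If $d\ge3$, then $K\in\aA$ and we put $\nN=\delta_0$. If $d\le2$, define a scalar function $p_0$ by
\[
1+\widehat p_0(\lambda)=(1+1/\lambda)^{1/2}\quad(d=1),\qquad \widehat p_0(\lambda)=\log(1+1/\lambda)\quad(d=2).
\]
Explicitly, $p_0(t)$ is $\frac1\pi\int_0^1e^{-tu}(\frac{1-u}u)^{1/2}\dd u$, respectively $(1-e^{-t})/t$. Let $P$ be the orthogonal projection onto $w$, and $P^\perp=1-P$. Expanding the free kernel gives
\[
K(t)=c\,p_0(t)P+K_1(t),\qquad c\ne0,\qquad \|K_1(t)\|\lesssim\scal t^{-d/2-1}.
\]
Let $\nu$ be the convolution inverse of $\delta_0+p_0$. By Cauchy's formula applied to $\widehat\nu=1/(1+\widehat p_0)$, the function $\delta_0-\nu$ equals $\int e^{-tu}\,\mathfrak n({\rm d}u)$. Here $\mathfrak n$ has density
\[
\tfrac1\pi\big(\tfrac u{1-u}\big)^{1/2}\quad(d=1),\qquad \big((1+\log\tfrac{1-u}u)^2+\pi^2\big)^{-1}\quad(d=2)
\]
on $[0,1]$, and for $d=2$ it also has an atom at $e/(e-1)$. Hence $\nu\in\aA$. In the closed right half-plane, $\widehat\nu$ vanishes exactly at $0$. We put $\nN=P^\perp\delta_0+P\nu$, so that $\nN*K=cP(\delta_0-\nu)+\nN*K_1\in\aA$.

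In all dimensions we now have
\begin{equation}\label{eq:volterra}
(\delta_0+\lL)*\Sigma=\nN*K,\qquad \delta_0+\lL:=\nN+\nN*K\tW,
\end{equation}
where $\lL\in\aA$ has no atom and takes compact values. By the Fredholm alternative, $1+\widehat\lL(\lambda)$ is invertible if it is injective. Suppose that $\Re\lambda\ge0$ and $(1+\widehat\lL(\lambda))h=0$.

If $\lambda\ne0$ or $d\ge3$, then $h+\widehat K(\lambda)\tW h=0$, with $\widehat K$ extended by continuity. Pairing with $\tW h$ and using accretivity gives $\tW h=0$, and then $h=0$. If $\lambda=0$ and $d\le2$, the equation becomes
\[
P\tW h=0,\qquad P^\perp h+P^\perp\widehat K_1(0)\tW h=0 .
\]
The operator $P^\perp\widehat K_1(0)P^\perp=\lim_{\lambda\downarrow0}P^\perp\widehat K(\lambda)P^\perp$ is accretive, so the same pairing gives $\tW h=0$. Then $P^\perp h=0$, so $h$ is a multiple of $w$. As $\tW w\ne0$, we get $h=0$.

Thus $\delta_0+\lL$ has an inverse $\delta_0+R$ with $R$ integrable. Also $R=-\lL-\lL*R$ is bounded. Multiplication by $t$ is a derivation, so $tR=-(\delta_0+R)*(t\lL)*(\delta_0+R)$. One of the three time variables in this convolution is at least $t/3$. With $C_T=\sup_{t\le T}\|R(t)\|/k(t)$, we obtain for $1\le t\le T$
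\[
\frac{\|R(t)\|}{k(t)}\lesssim1+\frac{C_T}t\int_0^tsk(s)\dd s .
\]
The coefficient of $C_T$ tends to $0$ as $t\to\infty$, so $C_T$ is bounded in $T$. Hence $R\in\aA$, and $\Sigma\in\aA$ by \eqref{eq:volterra}.

If $d\le2$, then $\widehat\nN(0)w=0$. So \eqref{eq:volterra} gives $(1+\widehat\lL(0))w=(1+\widehat\lL(0))\widehat\Sigma(0)\tW w$, which proves \eqref{eq:cancel}.

\smallskip\noindent\emph{Step 2: reduction of the dispersive estimate to a scalar bound.}
By Lemma~\ref{le:short}, it suffices to bound the kernel of $E(1)S(t-2)E(1)$ for $t\ge4$. Two applications of Duhamel's formula give $S=E-Ew*\mu*wE$, where $\mu=\tW\delta_0-\tW\Sigma\tW\in\aA$. The kernel of $E(t)-E(1)S(t-2)E(1)$ at $(x,y)$ is therefore
\begin{equation}\label{eq:kernelS}
\int_{[0,t-2]}\Gamma_{t-\sigma}:\mu({\rm d}\sigma),\qquad \Gamma_T=\int_1^{T-1}wG^x_{T-s}\otimes wG^y_s\dd s,
\end{equation}
where $(u\otimes u'):A=\int u\,Au'$. We measure tensors in the trace norm. By \eqref{eq:conv}, any part of $\Gamma_T$ of size $O(T^{-d/2})$ contributes $O(t^{-d/2})$ to \eqref{eq:kernelS}. For $d\ge3$ all of $\Gamma_T$ has this size, and the proof is complete.

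Let $d\le2$. By continuity we may assume $x,y\ne0$. We claim that
\begin{equation}\label{eq:rankone}
\Gamma_T=g(T)\,w\otimes w+O(T^{-d/2}),\qquad g(T)=\int_1^{T-1}G_{T-s}(x)G_s(y)\dd s .
\end{equation}
Substitute $\theta=\log\frac s{T-s}$, so that $|\theta|\le\log(T-1)$. Put $\tau=s(T-s)/T\asymp Te^{-|\theta|}$. Then
\begin{equation}\label{eq:theta}
G_{T-s}(x)G_s(y)\dd s=\frac{e^{i(|x|^2+|y|^2)/4T}}{(4\pi i)^dT^{d/2}}\,\tau^{1-d/2}e^{i\Phi(\theta)}\dd\theta,\qquad \Phi=\frac{|x|^2e^\theta+|y|^2e^{-\theta}}{4T}.
\end{equation}
The error in \eqref{eq:rankone} is thus a bounded multiple of $T^{-d/2}\int e^{i\Phi}\,\Xi\dd\theta$, where
\[
\Xi=\tau^{1-d/2}\Big(\frac{wG^x_{T-s}}{G_{T-s}(x)}\otimes\frac{wG^y_s}{G_s(y)}-w\otimes w\Big).
\]
In the trace norm, both $\Xi$ and $\partial_\theta\Xi$ are bounded by a multiple of
\[
\tau^{1-d/2}\Big(\frac{\scal x}{T-s}+\frac{\scal y}s\Big)\lesssim\Phi^{1/2}+\tau^{-1/2}.
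\]
The phase is a positive multiple of $\cosh(\theta-\theta_0)$ for some $\theta_0$. Cut the domain into intervals of length at most $1$, on each of which $\Phi$ and $\tau$ are constant up to bounded factors. Since $\Phi''=\Phi$, van der Corput's lemma shows that each interval contributes $O(1)$. At distance at least $1$ from $\theta_0$ we have $|\Phi'|\asymp\Phi$, and the contribution is $O(\min(\Phi^{1/2},\Phi^{-1/2})+\tau^{-1/2})$. These bounds sum geometrically, which proves \eqref{eq:rankone}.

\smallskip\noindent\emph{Step 3: the scalar bound.}
By \eqref{eq:cancel}, the scalar measure $(w\otimes w):\mu$ has total mass zero. The contribution of $g$ to \eqref{eq:kernelS} is therefore at most a multiple of
\begin{equation}\label{eq:three}
k(t)\int_2^t|g(T)|\dd T+|g(t)|\int_{t/2}^\infty k(\sigma)\dd\sigma+\int_0^{t/2}|g(t-\sigma)-g(t)|\,k(\sigma)\dd\sigma .
\end{equation}
We are free to change $g(T)$ by $O(T^{-d/2})$ beforehand.

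If $d=1$, replace $g(T)$ by
\[
\int_0^TG_{T-s}(x)G_s(y)\dd s=\frac1{2i}\int_{|x|+|y|}^\infty G_T(r)\dd r ,
\]
an identity that is checked by taking Laplace transforms in $T$. This function is bounded, so the first two terms of \eqref{eq:three} are $O(t^{-1/2})$. With $A=(|x|+|y|)/\sqrt t$, we have $|g|\lesssim1/A$ and $|g'|\lesssim A/t$ on $[t/2,t]$. The third term is thus at most a multiple of $\int_0^\infty\sigma^{-3/2}\min(1/A,A\sigma/t)\dd\sigma\lesssim t^{-1/2}$.

If $d=2$, the argument of Step 2 shows that $\int e^{i\Phi}\dd\theta$ differs by $O(1)$ from the length of $\{|\theta|\le\log(T-1):\Phi\le1\}$. This length is $2\log_+(T/\scal x\scal y)+O(1)$. By \eqref{eq:theta} we may replace $g(T)$ by a constant multiple of
\[
T^{-1}e^{i(|x|^2+|y|^2)/4T}\log_+\big(T/\scal x\scal y\big).
\]
The first two terms of \eqref{eq:three} are then $O(1/t)$. The third vanishes unless $A:=t/\scal x\scal y>1$. In that case $|g|\lesssim t^{-1}\log(2A)$ and $|g'|\lesssim(tA)^{-1}\log(2A)$ on $[t/2,t]$. Since $\int_0^\infty\min(1,\sigma/A)k(\sigma)\dd\sigma\lesssim1/\log(2A)$, the third term is also $O(1/t)$.
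\end{proof}

Local decay implies the Kato smoothing estimate
\begin{equation}\label{eq:kato}
\int_0^\infty\|wS(t)f\|^2\dd t\lesssim\|f\|^2 .
\end{equation}
Indeed, for $F\in C_c([0,\infty);L^2)$ let $u(t)=\int_t^\infty S(s-t)^*wF(s)\dd s$. The energy inequality and Young's inequality give $\|u(0)\|^2\le2\int_0^\infty|(wu,F)|\dd t\lesssim\|F\|^2_{L^2_tL^2_x}$. This is the dual of \eqref{eq:kato}.

\subsection{The stochastic Volterra equation}

Let $Q,D$ be bounded self-adjoint operators with $2\Re(Qu,(i\Delta-W)u)=-(u,Du)$ for all $u\in H^2$. If $u(t)=S(t)f+\int_0^tS(t-s)\Phi(s)\dd B_s$, then
\begin{equation}\label{eq:ito}
{\rm d}(u,Qu)=\big[(\Phi,Q\Phi)-(u,Du)\big]\dd t+2\Re(Qu,\Phi)\dd B_t .
\end{equation}
For $H^2$-valued $f$ and $\Phi$ this is It\^o's formula, and the general case follows by approximation. One admissible pair is $(Q,D)=(1,V^2)$. By \eqref{eq:kato}, another is $(\iI(D),D)$, where $D=wXw$ with $X$ bounded and self-adjoint, and
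\[
\iI(D)=\int_0^\infty S(t)^*DS(t)\dd t .
\]

\begin{lem}\label{le:Q}
There is a bounded operator $Q\ge0$ such that $Q=\iI(w^2+VQV)$.
\end{lem}

\begin{proof}
The map $\jJ(X)=\iI(VXV)$ preserves positivity, and $\jJ(1)\le1$ because $\frac{\rm d}{{\rm d}t}\|S(t)f\|^2=-\|VS(t)f\|^2$. Hence $P_m=\jJ^m(1)$ decreases strongly to some $P_\infty=\jJ(P_\infty)\ge0$. We first show that $P_\infty=0$.

By \eqref{eq:ito}, we have $(f,P_\infty f)=\EE(\Psi(t),P_\infty\Psi(t))\le\EE(\Psi(t),P_1\Psi(t))$. By \eqref{eq:duhamel} and It\^o's isometry, the last quantity equals
\[
\int_t^\infty\|VS(s)f\|^2\dd s+\int_0^t\int_{t-r}^\infty\EE\|VS(s)V\Psi(r)\|^2\dd s\dd r .
\]
Averaging over $t\in[0,T]$ gives $(f,P_\infty f)\le o(1)+\operatorname{tr}(C\varrho_T)$ as $T\to\infty$, where
\[
C=\int_0^\infty s\,(VS(s)V)^*VS(s)V\dd s,\qquad \varrho_T=\frac1T\int_0^T\EE\,|\Psi(r)\rangle\langle\Psi(r)|\dd r .
\]
The operator $C$ is compact, since $\int_0^\infty sk(s)^2\dd s<\infty$.

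The maps $\varrho\mapsto\EE\,U(t)\varrho U(t)^*$ form a contraction semigroup on the Hilbert--Schmidt operators. By the mean ergodic theorem, $\varrho_T$ converges in that space to a self-adjoint fixed point $\varrho$. The random operator $U(t)\varrho U(t)^*$ has mean $\varrho$ and the same Hilbert--Schmidt norm as $\varrho$, so it equals $\varrho$ almost surely. Hence $U(t)\varrho=\varrho U(t)$. Taking expectations and adjoints, we see that $\varrho$ commutes with $S(t)$ and $S(t)^*$.

If $\varrho\ne0$, it has a finite-dimensional eigenspace. This space lies in $H^2$ and is invariant under $\pm i\Delta-W$, hence under $\Delta$. That is impossible, as $\Delta$ has no eigenvalues. So $\varrho=0$. Since $C$ is compact and $\operatorname{tr}\varrho_T=\|f\|^2$, we get $\operatorname{tr}(C\varrho_T)\to0$, and so $P_\infty=0$.

Next, $P_{m+2}=\iI(wC_mw)$ with $C_m=\int_0^\infty(VS(r)\tV)^*P_mVS(r)\tV\dd r$. Compactness of $VS(r)\tV$ and dominated convergence give $\|C_m\|\to0$, so $\|P_m\|\to0$ by \eqref{eq:kato}. For self-adjoint $X$, positivity gives $\|\jJ^mX\|\le\|P_m\|\|X\|$. Therefore $Q=\sum_{m\ge0}\jJ^m\iI(w^2)$ converges geometrically, and it solves the equation.
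\end{proof}

For a progressively measurable $L^2_x$-valued process $F$, define
\[
\tT F(t)=-i\int_0^twS(t-s)\tV F(s)\dd B_s,\qquad \|F\|_{X_T}=\|F\|_{L^\rho_\omega L^2([0,T];L^2_x)}.
\]

\begin{lem}\label{le:invert}
If $\|F\|_{X_T}<\infty$, then $\|F\|_{X_T}\lesssim\|F-\tT F\|_{X_T}$, uniformly in $T$.
\end{lem}

\begin{proof}
Let $g=F-\tT F$, $\Phi=-i\tV F$ and $u(t)=\int_0^tS(t-s)\Phi(s)\dd B_s$. Then $F=g+wu$ and $\Phi=-i(Vu+\tV g)$. Set
\[
N_0=\|g\|_{X_T},\qquad N_1=\|wu\|_{X_T},\qquad N_2=\big\|\sup_{t\le T}\|u(t)\|\big\|_\rho .
\]
These are finite, the last one by the maximal inequality for stochastic convolutions with a contraction semigroup.

We apply \eqref{eq:ito} twice and take $L^{\rho/2}_\omega$ norms, using Burkholder's inequality. For the pair $(1,V^2)$, the terms quadratic in $u$ cancel in the drift. They also cancel in the martingale part, because $V$ is real. This gives
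\[
N_2^2\lesssim N_0N_1+N_0^2+N_0N_2 .
\]
For the pair $(Q,w^2+VQV)$ of Lemma~\ref{le:Q}, the drift is $-\|wu\|^2+O(\|wu\|\|g\|+\|g\|^2)$. As $u(0)=0$ and $Q\ge0$, we get
\[
N_1^2\lesssim N_0N_1+N_0^2+N_2(N_0+N_1).
\]
The second inequality yields $N_1\lesssim N_0+N_2$, and the first then yields $N_2\lesssim N_0$. Hence $N_1\lesssim N_0$.
\end{proof}

\begin{prop}\label{pr:local}
If $\sup_{t\le T}\|F(t)\|_\rho<\infty$ and $F=g+\tT F$, then, uniformly in $T$,
\[
\|F(T)\|_\rho^2\lesssim\|g(T)\|_\rho^2+\int_0^T\scal{T-s}^{-n}\|g(s)\|_\rho^2\dd s .
\]
\end{prop}

\begin{proof}
Let $\varpi(s)=(1+(T-s)/R)^{-n/2}$, with $R\ge1$ to be chosen. Burkholder's inequality in the Hilbert space $L^2([0,T];L^2_x)$ and \eqref{eq:S} give $\|[\varpi,\tT]F\|_{X_T}\lesssim\eps_R\|\varpi F\|_{X_T}$, where
\[
\eps_R^2=\sup_{s\le T}\int_0^{T-s}\Big(\frac{\varpi(s+r)}{\varpi(s)}-1\Big)^2\scal r^{-n}\dd r .
\]
With $L=R+T-s$, the ratio is $(L/(L-r))^{n/2}$. Since $n\ge2$, the integrand is $O(L^{-2})$ for $r\le L/2$, and it is $O((L-r)^{-n})$ for $L/2\le r\le L-R$. So $\eps_R^2\lesssim1/R$.

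Now apply Lemma~\ref{le:invert} to the identity $(1-\tT)(\varpi F)=\varpi g+[\varpi,\tT]F$. For a large $R$ independent of $T$, it gives $\|\varpi F\|_{X_T}\lesssim\|\varpi g\|_{X_T}$. Finally, $\|\tT F(T)\|_\rho\lesssim\|k(T-\cdot)F\|_{X_T}\lesssim\|\varpi F\|_{X_T}$.
\end{proof}

\section{Proof of Theorems~\ref{th:main} and~\ref{th:endpoint} for $d\ge2$}\label{sec:main}

We allow $d=1$ until the last paragraph of this section, since the same estimates are needed in Section~\ref{sec:one}.

\subsection{The amplitude}

Fix $y\in\RR^d$. For $0<s\le t$ define
\[
\Pi_{t,s}h(x)=(E(\tau)h)(\gamma),\qquad \tau=\frac{s(t-s)}t,\qquad \gamma=y+\frac st(x-y).
\]
The identity $G_{t-s}(x-z)G_s(z-y)=G_t(x-y)G_\tau(\gamma-z)$ shows that $E(t-s)(G^y_sh)=G^y_t\,\Pi_{t,s}h$.

Let $\hH^j$ be the Hilbert space with norm $\|wc\|_{H^j}\asymp\sum_{|\beta|\le j}\|w\partial^\beta c\|$, and write $\|\cdot\|_{\rho,j}$ for the norm of $L^\rho_\omega\hH^j$. Multiplication by a Schwartz function maps $\hH^j$ to $H^j$, and it maps $\bigcap_j\hH^j$ continuously to $\sS$. For $j>d$, the operators $\Pi_{t,s}:H^j\to\hH^j$ are bounded uniformly in $s,t,y$. Indeed,
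\begin{equation}\label{eq:commute}
t^{|\beta|}\partial^\beta\Pi_{t,s}=\Pi_{t,s}\,s^{|\beta|}\partial^\beta .
\end{equation}
For $|\beta|\ge d/2$ we use $\|\Pi_{t,s}h\|=(t/s)^{d/2}\|h\|$, and for $|\beta|<d/2$ we use the Sobolev embedding into $L^\infty$.

Consider the equation
\begin{equation}\label{eq:amp}
c_t=c_0+\int_0^t\Pi_{t,s}\big[(-iVc_s+\phi_s)\dd B_s+(-Wc_s+\psi_s)\dd s\big].
\end{equation}
Here $c_0\in\{0,1\}$, and $\phi,\psi$ are progressively measurable $\sS$-valued processes whose seminorms are locally bounded in $L^\rho_\omega$. Picard iteration gives a unique solution that is locally bounded in every $L^\rho_\omega\hH^j$, with bounds uniform in $y$.

Let $a_t(\cdot,y)$ be the solution for $c_0=1$ and $\phi=\psi=0$, and put $b_t=\EE a_t$. Then
\begin{equation}\label{eq:b}
b_t(\cdot,y)=1-\int_0^t\Pi_{t,s}\big(Wb_s(\cdot,y)\big)\dd s .
\end{equation}
Comparing Dyson series shows that $G_t(x-y)b_t(x,y)$ is the kernel of $S(t)$. So $b_t$ is symmetric, and $|b_t|\lesssim1$ by \eqref{eq:S}. After Fourier expansion of $W$, the $m$-th Dyson term of $b$ is $(-t)^m$ times an integral of $\prod_l\widehat W(\xi_l)e^{i\vartheta}$ over the $\xi_l$ and the unit simplex. The real phase $\vartheta$ is linear in $(t,x,y)$ and at most quadratic in $\xi$. Thus $b$ is smooth on $[0,\infty)\times\RR^{2d}$, with all derivatives bounded for bounded $t$.

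The operators $\Pi^S_{t,s}h=(G_t^y)^{-1}S(t-s)(G^y_sh)$ satisfy $\Pi^S_{t,s}=\Pi_{t,s}-\int_s^t\Pi_{t,r}W\Pi^S_{r,s}\dd r$. Hence they are uniformly bounded from $H^j$ to $\hH^j$ for bounded $t$. By the stochastic Fubini theorem, \eqref{eq:amp} can be rewritten as
\begin{equation}\label{eq:ampS}
G^y_tc_t=c_0G_t^yb_t(\cdot,y)+\int_0^tS(t-s)\,G^y_s\big[(-iVc_s+\phi_s)\dd B_s+\psi_s\dd s\big].
\end{equation}
Iterating this gives the Wiener chaos expansion of $G_t(x-y)a_t(x,y)$. Its $m$-th kernel is
\[
(-i)^m\big[S(t-s_m)V\cdots VS(s_1)\big](x,y),\qquad 0<s_1<\dots<s_m<t .
\]
We draw two conclusions. First, by comparison with the expansion of \eqref{eq:duhamel}, $G_t(x-y)a_t(x,y)$ is the kernel of $U(t)$. Second, since $S$ has a symmetric kernel,
\begin{equation}\label{eq:reversal}
a_t(x,y)[B]=a_t(y,x)[\check B]\quad\text{a.s.},\qquad \check B_s=B_t-B_{t-s}.
\end{equation}

\subsection{Local bounds for the amplitude}

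\begin{prop}\label{pr:amp}
Let $m\ge0$, and suppose that each Schwartz seminorm of $\phi_s$ and $\psi_s$ is $O(\scal s^m)$ in $L^\rho_\omega$. Then the solution of \eqref{eq:amp} satisfies $\|c_t\|_{\rho,j}\lesssim_{j,m}\scal t^m$ for every $j$, uniformly in $y$.
\end{prop}

\begin{proof}
Only $t\ge1$ needs attention. We have $G^y_sh=E(s)\tilde h$ with $\|\tilde h\|_{L^1}\lesssim\|\widehat h\|_{L^1}$. Writing $S(t-s)E(s)=S(t)[S(-s)E(s)]$, we deduce from Lemma~\ref{le:short} and \eqref{eq:S} that
\begin{equation}\label{eq:early}
\|S(t-s)(G^y_sh)\|_{L^\infty}\lesssim t^{-d/2}\|\widehat h\|_{L^1},\qquad 0<s\le1\le t .
\end{equation}
Put $F(t)=\mathbf 1_{t\ge1}\,wG^y_tc_t$. By \eqref{eq:ampS} we have $F=g+\tT F$, where $g(t)=0$ for $t<1$. For $t\ge1$, $g(t)$ is $w$ times the right hand side of \eqref{eq:ampS} with the term $-iVc_s\dd B_s$ restricted to $s\le1$. By \eqref{eq:early}, \eqref{eq:S} and \eqref{eq:conv},
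\[
\|g(t)\|_\rho\lesssim t^{-d/2}+\Big(\int_1^tk(t-s)^2s^{2m-d}\dd s\Big)^{1/2}+\int_1^tk(t-s)s^{m-d/2}\dd s\lesssim t^{m-d/2}.
\]
Proposition~\ref{pr:local} and \eqref{eq:conv} give the same bound for $F(t)$. This is the case $j=0$. For $s\ge1$ we have used only the bounds on $\|w^{-1}\phi_s\|_\rho$ and $\|w^{-1}\psi_s\|_\rho$.

For $\beta\ne0$, \eqref{eq:commute} shows that $t^{|\beta|}\partial^\beta c_t$ solves \eqref{eq:amp} with $c_0=0$ and forcing terms
\[
s^{|\beta|}\big(\partial^\beta\phi_s-i[\partial^\beta,V]c_s\big),\qquad s^{|\beta|}\big(\partial^\beta\psi_s-[\partial^\beta,W]c_s\big).
\]
These involve only lower derivatives of $c$. Induction on $|\beta|$, using the case $j=0$ with $m+|\beta|$ in place of $m$, completes the proof.
\end{proof}

By taking expectations, the proposition also applies to the equation without the ${\rm d}B$ term when $\psi$ is deterministic. Let $\kK^j$ be the Hilbert space with norm $\|\scal x^{-1}h\|_{\hH^j}$.

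\begin{cor}\label{co:amp}
For every $j$, uniformly in $t>0$ and $y,y'\in\RR^d$,
\begin{gather}
\|a_t(\cdot,y)\|_{\rho,j}\lesssim1,\qquad \|a_t(\cdot,y)-a_t(\cdot,y')\|_{\rho,j}\lesssim|y-y'|,\label{eq:abound}\\
\|b_t(\cdot,y)\|_{\kK^j}+\|t\partial_tb_t(\cdot,y)\|_{\kK^j}+\|y\cdot\nabla_yb_t(\cdot,y)\|_{\kK^j}\lesssim1 .\label{eq:bbound}
\end{gather}
\end{cor}

\begin{proof}
The bounds on $a_t$ and $b_t$ themselves are immediate. For $0<|e|\le1$, let $\tilde a_t=a_t(\cdot+e,y+e)$. Then $(\tilde a_t-a_t(\cdot,y))/|e|$ solves \eqref{eq:amp} with $c_0=0$ and
\[
\phi=-i|e|^{-1}(V(\cdot+e)-V)\tilde a,\qquad \psi=-|e|^{-1}(W(\cdot+e)-W)\tilde a .
\]
It is therefore bounded in $L^\rho_\omega\hH^j$. Also $\|\tilde a_t-a_t(\cdot,y+e)\|_{\rho,j}\lesssim|e|$, by the first bound for $j+1$. This proves \eqref{eq:abound}.

Let $Z=t^2\partial_t+tx\cdot\nabla_x$, and put $W_1=2W+x\cdot\nabla W$. We have $(Z+s^2\partial_s)\tau=2s\tau$ and $(Z+s^2\partial_s)\gamma=s\gamma$. Together with the scaling symmetry of $E$, this gives
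\[
(Z+s^2\partial_s)\Pi_{t,s}h_s=\Pi_{t,s}(Zh)_s .
\]
Applying $Z$ to \eqref{eq:b} and integrating by parts in $s$, we find
\[
(Zb)_t=-\int_0^t\Pi_{t,s}\big(W(Zb)_s+sW_1b_s\big)\dd s .
\]
Hence $\|(Zb)_t\|_{\hH^j}\lesssim\scal t$. This bounds $t\partial_tb_t=t^{-1}Zb-x\cdot\nabla_xb$ for $t\ge1$, and smoothness covers $t\le1$.

Finally, $b_{\lambda^2t}(\lambda x,\lambda y)$ solves \eqref{eq:b} with $\lambda^2W(\lambda\,\cdot)$ in place of $W$. Differentiating at $\lambda=1$ shows that $(2t\partial_t+x\cdot\nabla_x+y\cdot\nabla_y)b$ solves the deterministic equation with $c_0=0$ and $\psi=-W_1b$. So it is bounded in $\hH^j$, and the last bound follows.
\end{proof}

\subsection{The supremum of the amplitude}

\begin{lem}\label{le:kolm}
Let $\eps>0$, and let $X$ be a random field on $\RR^m$ such that, for all $\rho<\infty$ and $|\zeta-\zeta'|\le1$,
\[
\|X(\zeta)\|_\rho\le C_\rho\scal\zeta^{-\eps},\qquad \|X(\zeta)-X(\zeta')\|_\rho\le C_\rho|\zeta-\zeta'|^\eps .
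\]
Then $X$ has a continuous version, and all moments of
\[
\sup_\zeta\scal\zeta^{\eps/4}|X(\zeta)|+\sup_{0<|\zeta-\zeta'|\le1}\frac{|X(\zeta)-X(\zeta')|}{|\zeta-\zeta'|^{\eps/4}}
\]
are bounded in terms of $m$, $\eps$ and the $C_\rho$.
\end{lem}

\begin{proof}
The increments are $O(\scal\zeta^{-\eps/2}|\zeta-\zeta'|^{\eps/2})$ in $L^\rho_\omega$. Take $\rho>4m/\eps$, apply Kolmogorov's criterion on cubes of a fixed size, and sum the $\rho$-th powers.
\end{proof}

Fix $t>0$. For $h\in\sS$ and $\tau\ge0$ we have the elementary bound
\begin{equation}\label{eq:schwartz}
|E(\tau)h(\gamma)|+|\nabla E(\tau)h(\gamma)|\lesssim\scal\tau^{-d/2}\big\langle\gamma/\scal\tau\big\rangle^{-1}\,\mathfrak p(h)
\end{equation}
for some Schwartz seminorm $\mathfrak p$. Fix $j$ so large that $\mathfrak p(hVc)\lesssim\|h\|_{\kK^j}\|c\|_{\hH^j}$, and put $\Lambda_s(y)=\|a_s(\cdot,y)\|_{\hH^j}$. For $\zeta=(y,v)\in\RR^{2d}$, define a random element of the dual of $\kK^j$ by
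\[
\Theta_s(\zeta)[h]=-i\,\Big(E(\tau)\big(hVa_s(\cdot,y)\big)\Big)(y+sv),\qquad \tau=s(t-s)/t .
\]
With $v=(x-y)/t$, formula \eqref{eq:ampS} becomes
\begin{equation}\label{eq:rep}
a_t(x,y)=b_t(x,y)+\int_0^tA_s(x,y)\dd B_s,\qquad A_s(x,y)=\Theta_s(y,v)\big[b_{t-s}(\cdot,x)\big].
\end{equation}
Define
\[
\kappa_s(y,v)=\frac{\scal s^{2-d}}{1+s^2+|y+sv|^2}.
\]
Since $\tau\asymp\min(s,t-s)$, we obtain from \eqref{eq:schwartz} and \eqref{eq:bbound} that
\begin{equation}\label{eq:integrand}
\begin{aligned}
\|\Theta_s(\zeta)\|^2&\lesssim\Lambda_s(y)^2\kappa_s(\zeta)&&(s\le t/2),\\
|A_s(x,y)|^2&\lesssim\Lambda_s(y)^2\kappa_{t-s}(x,-v)&&(s\ge t/2).
\end{aligned}
\end{equation}
We shall integrate these bounds using
\begin{equation}\label{eq:line}
\int_\RR\frac{{\rm d}s}{1+s^2+|y+sv|^2}=\frac\pi{\sqrt{\scal y^2\scal v^2-(y\cdot v)^2}}\le\frac\pi{\scal\zeta}.
\end{equation}

By \eqref{eq:abound} and \eqref{eq:schwartz}, $\|A_s(x,y)-A_s(x,y')\|_\rho\lesssim\scal\tau^{-d/2}|y-y'|$. So $a_t-b_t$ is Lipschitz in $y$ with values in $L^\rho_\omega$, with constant $O(\ell_d(t))$. By \eqref{eq:reversal} the same holds in $x$. We take the continuous version of $a_t$, so that
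\begin{equation}\label{eq:norm}
\|U(t)\|_{L^1\to L^\infty}=(4\pi t)^{-d/2}\sup_{x,y}|a_t(x,y)| .
\end{equation}
Letting $f$ tend to a Dirac mass and using Fatou's lemma, we also have
\begin{equation}\label{eq:fatou}
\sup_{f\ne0}\frac{\EE\|\Psi(t)\|_{L^\infty}}{\|f\|_{L^1}}\ge(4\pi t)^{-d/2}\sup_y\EE\sup_x|a_t(x,y)| .
\end{equation}
By \eqref{eq:b} and \eqref{eq:schwartz}, $\EE a_t(y,y)=b_t(y,y)\to1$ as $|y|\to\infty$. Thus \eqref{eq:fatou} is at least $(4\pi t)^{-d/2}$.

For the upper bound, let $\EE_I$ denote conditional expectation given the increments of $B$ on the interval $I$. Write $\EE_1=\EE_{[0,t/2]}$ and $\EE_2=\EE_{[t/2,t]}$, and decompose
\[
a_t=b_t+a^{(1)}+a^{(2)}+a^{(12)},\qquad a^{(l)}=\EE_la_t-b_t,\qquad a^{(12)}=(1-\EE_2)(1-\EE_1)a_t .
\]
The three random terms inherit the Lipschitz bound $O(\ell_d(t))$. By \eqref{eq:reversal}, the field $a^{(2)}(x,y)$ has the law of $a^{(1)}(y,x)$, and $a^{(12)}(x,y)$ has the law of $a^{(12)}(y,x)$. So it suffices to treat $a^{(1)}$ and $a^{(12)}$. Put $\Upsilon=1$ if $d\ge2$ and $\Upsilon=\scal t$ if $d=1$.

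\smallskip\noindent\emph{The term $a^{(12)}$.}
We have $a^{(12)}=(1-\EE_2)\int_{t/2}^tA_s\dd B_s$. Burkholder's inequality, \eqref{eq:integrand} and \eqref{eq:line} give $\|a^{(12)}(x,y)\|_\rho^2\lesssim\Upsilon/\scal x$. By symmetry,
\begin{equation}\label{eq:a12}
\|a^{(12)}(x,y)\|_\rho^2\lesssim\Upsilon/\scal{(x,y)} .
\end{equation}

\noindent\emph{The term $a^{(1)}$.}
We have $a^{(1)}=\int_0^{t/2}A_s\dd B_s$. Consider the Hilbert space valued martingale $M_r(\zeta)=\int_0^r\Theta_s(\zeta)\dd B_s$, and let $M^*(\zeta)=\sup_{r\le t/2}\|M_r(\zeta)\|$. By \eqref{eq:bbound}, the path $s\mapsto b_{t-s}(\cdot,x)$ is bounded and has variation $O(1)$ in $\kK^j$ on $[0,t/2]$, uniformly in $x$ and $t$. Integration by parts in $s$ gives
\begin{equation}\label{eq:a1}
\sup_{x,y}|a^{(1)}(x,y)|\lesssim\sup_\zeta M^*(\zeta).
\end{equation}
By \eqref{eq:abound} and \eqref{eq:schwartz}, the $L^\rho_\omega$ norm of $\Theta_s(\zeta)-\Theta_s(\zeta')$ is $O(\scal s^{-d/2}\min(1,\scal s|\zeta-\zeta'|))$ for $s\le t/2$. Together with \eqref{eq:integrand} and \eqref{eq:line}, this yields
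\begin{equation}\label{eq:M}
\|M^*(\zeta)\|_\rho^2\lesssim\Upsilon/\scal\zeta,\qquad \|M^*(\zeta)-M^*(\zeta')\|_\rho^2\lesssim\Upsilon|\zeta-\zeta'| .
\end{equation}

If $d\ge2$, or if $d=1$ and $t\le4$, then $\Upsilon\lesssim1$ and $\ell_d(t)\lesssim1$. Lemma~\ref{le:kolm} then applies to $a^{(12)}$ and $M^*$, and gives $\|\sup|a_t|\|_\rho\lesssim1$. With \eqref{eq:norm} and \eqref{eq:fatou}, this proves Theorem~\ref{th:endpoint} in these cases. Theorem~\ref{th:main} for $d\ge2$ follows from Remark~\ref{rem:interp}, Proposition~\ref{pr:nodecay} and mass conservation.

\section{Dimension one}\label{sec:one}

Throughout this section $d=1$, so that $n=2$ and $k(t)=\scal t^{-3/2}$.

\subsection{The case $q<\infty$}

Let $2<q<\infty$, $\alpha=\frac12-\frac1q$ and $g(s)=wS(s)f$. Interpolation gives $\|S(t)\|_{L^p\to L^q}\lesssim t^{-\alpha}$. We apply Burkholder's inequality in $L^q$ to \eqref{eq:duhamel}, and then Proposition~\ref{pr:local} to $w\Psi=g+\tT(w\Psi)$. Since $2\alpha<1$, the convolution of $s^{-2\alpha}$ with $\scal s^{-2}$ is $O(s^{-2\alpha})$, and we get
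\[
\|\Psi(t)\|^2_{L^\rho_\omega L^q_x}\lesssim t^{-2\alpha}\|f\|_{L^p}^2+\int_0^t(t-s)^{-2\alpha}\|g(s)\|^2\dd s .
\]

For $s\le t/2$ it is enough to show that $\int_0^\infty\|g(s)\|^2\dd s\lesssim\|f\|_{L^p}^2$. Split $f=f_0+f_1$, with frequencies $|\xi|\le1$ and $|\xi|>1$. As $\|f_0\|\lesssim\|\widehat f\|_{L^q}\lesssim\|f\|_{L^p}$, the part $f_0$ is covered by \eqref{eq:kato}. For $f_1$, Plancherel's theorem in time and H\"older's inequality give
\[
\sup_x\int_\RR|E(s)f_1(x)|^2\dd s\lesssim\int_{|\xi|>1}\frac{|\widehat f(\xi)|^2}{|\xi|}\dd\xi\lesssim\|\widehat f\|_{L^q}^2 .
\]
The claim follows, since $wSf_1=wEf_1-\Sigma*\tW wEf_1$ and $\Sigma$ is integrable.

For $s\ge t/2$, consider the sublinear map $f\mapsto\|g(\cdot)\|\mathbf 1_{[t/2,t]}$. It has norm $O(t^{-1/2})$ from $L^1$ to $L^\infty$ and norm $O(1)$ from $L^2$ to $L^2$. By real interpolation it has norm $O(t^{-\alpha})$ from $L^p$ to the Lorentz space $L^{q,p}\subset L^{q,2}$. Since $(t-s)^{-\alpha}\in L^{1/\alpha,\infty}$, H\"older's inequality in Lorentz spaces bounds this part of the integral by $Ct^{-2\alpha}\|f\|_{L^p}^2$. This proves \eqref{eq:decay} for $q<\infty$.

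\subsection{The upper bound for $q=\infty$}

We need two more properties of the amplitude: it is small at low velocities, and it depends weakly on the distant past.

\begin{lem}\label{le:1d}
For every $j$, uniformly in $y$,
\begin{align}
\|a_s(\cdot,y)\|_{\rho,j}&\lesssim(\scal y/\scal s)^{1/4},&&s>0,\label{eq:low}\\
\|(1-\EE_{[s-L,s]})a_s(\cdot,y)\|_{\rho,j}&\lesssim L^{-1/4},&&1\le L\le s/2 .\label{eq:memory}
\end{align}
\end{lem}

\begin{proof}
By \eqref{eq:abound} and $\|c\|_{\hH^j}^2\lesssim\|c\|_{\hH^0}\|c\|_{\hH^{2j}}$, it suffices to prove both bounds for $j=0$ and $s\ge1$, with exponent $1/2$ in place of $1/4$.

We first show that
\begin{equation}\label{eq:lowb}
\|wG_s^yb_s(\cdot,y)\|\lesssim\scal y^{1/2}/s .
\end{equation}
For $s\le2\scal y$ this follows from $|b_s|\lesssim1$. In general, Duhamel's formula gives
\begin{equation}\label{eq:born}
wG^y_sb_s(\cdot,y)=wG^y_s-\int_0^s\Sigma(\sigma)\tW wG^y_{s-\sigma}\dd\sigma .
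\end{equation}
The range $\sigma\ge s/2$ contributes $O(1/s)$. For $s\ge2\scal y$ and $\sigma\le s/2$ we have
\[
\|wG^y_{s-\sigma}-G_s(y)w\|\lesssim s^{-1/2}\min(1,\scal\sigma\scal y/s).
\]
Replacing $wG^y_{s-\sigma}$ and $wG^y_s$ by $G_s(y)w$ thus costs $O(\scal y^{1/2}/s)$. What remains is $O(1/s)$ by \eqref{eq:cancel}. This proves \eqref{eq:lowb}.

Next, for $r\le1$ and $s\ge2$, \eqref{eq:early} and \eqref{eq:S} show that
\[
\|wS(s-r)(G^y_rVa_r)\|_\rho^2\lesssim\min(s^{-1},s^{-3}r^{-1})\le s^{-2}r^{-1/2}.
\]
So the part $r\le1$ of the stochastic integral in \eqref{eq:ampS}, multiplied by $w$, is $O(1/s)$ in $L^\rho_\omega L^2_x$ for all $s\ge1$. Hence $F(s)=\mathbf 1_{s\ge1}wG^y_sa_s$ satisfies $F=g+\tT F$ with $\|g(s)\|_\rho\lesssim\mathbf 1_{s\ge1}\scal y^{1/2}/s$. Proposition~\ref{pr:local} gives the same bound for $F$, which proves \eqref{eq:low}.

For \eqref{eq:memory}, put $s_0=s-L$ and $F(r)=\mathbf 1_{r\ge s_0}wG^y_r(1-\EE_{[s_0,s]})a_r$ for $r\le s$. By \eqref{eq:ampS} we have $F=g+\tT F$, where
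\[
g(r)=-i\mathbf 1_{r\ge s_0}\int_0^{s_0}wS(r-r')(G^y_{r'}Va_{r'})\dd B_{r'} .
\]
For $r\in[s_0,s]$,
\[
\|g(r)\|_\rho^2\lesssim s^{-2}+\int_1^{s_0}\scal{r-r'}^{-3}\frac{{\rm d}r'}{r'}\lesssim s^{-1}\scal{r-s_0}^{-1}.
\]
Proposition~\ref{pr:local} gives $\|F(s)\|_\rho^2\lesssim(sL)^{-1}$, as required.
\end{proof}

Let $t\ge4$. We return to the decomposition of Section~\ref{sec:main}.

\smallskip\noindent\emph{The term $a^{(12)}$.}
We have $a^{(12)}=\int_{t/2}^t(1-\EE_2)A_s\dd B_s$, and $A_s$ is linear in $a_s$. By \eqref{eq:memory},
\[
\|a^{(12)}(x,y)\|_\rho^2\lesssim\int_{t/2}^t\scal{t-s}^{-1}\scal{s-t/2}^{-1/2}\dd s\lesssim t^{-1/4}.
\]
Taking geometric means with \eqref{eq:a12} and with the Lipschitz bound $O(\ell_1(t))$, we see that $a^{(12)}$ satisfies the hypotheses of Lemma~\ref{le:kolm} with $\eps=1/10$, uniformly in $t$. Hence $\|\sup|a^{(12)}|\|_\rho\lesssim1$.

\smallskip\noindent\emph{The quadratic variation of $M$.}
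By \eqref{eq:integrand}, the quadratic variation $[M(\zeta)]=\int_0^{t/2}\|\Theta_s(\zeta)\|^2\dd s$ is at most a multiple of
\[
\qQ(\zeta)=\int_0^{t/2}\Lambda_s(y)^2\kappa_s(\zeta)\dd s .
\]
We claim that
\begin{equation}\label{eq:qv}
\big\|\sup_\zeta\qQ(\zeta)\big\|_\rho\lesssim1 .
\end{equation}
The mean $\EE\qQ(\zeta)$ is bounded. For $s\le\scal y$ this follows from \eqref{eq:abound} and \eqref{eq:line}, and for $s\ge\scal y$ from \eqref{eq:low} and $\kappa_s\le\scal s^{-1}$.

For the fluctuations, let $I_1=[0,4]$ and $I_l=[2^l,2^{l+1}]$ for $l\ge2$, and set
\[
Y_l(\zeta)=\int_{I_l\cap[0,t/2]}\big(\Lambda_s(y)^2-\EE\Lambda_s(y)^2\big)\kappa_s(\zeta)\dd s .
\]
For $l\ge2$, take $L=2^{l/2}$ and replace $\Lambda_s$ by $\|\EE_{[s-L,s]}a_s\|_{\hH^j}$. By \eqref{eq:memory}, this changes $Y_l$ by $O(2^{-l/8})$ in $L^\rho_\omega$. Cutting $I_l$ into intervals of length $L$ now gives $O(2^{l/2})$ centred terms, each of size $O(2^{-l/2})$. Those of even index are independent, and so are those of odd index. By the Marcinkiewicz--Zygmund inequality their sum is $O(2^{-l/4})$. Combining this with \eqref{eq:line}, \eqref{eq:abound} and $|\nabla_\zeta\kappa_s|\lesssim\kappa_s$, we obtain
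\[
\|Y_l(\zeta)\|_\rho\lesssim\min\big(2^{-l/8},2^l/\scal\zeta\big),\qquad \|Y_l(\zeta)-Y_l(\zeta')\|_\rho\lesssim|\zeta-\zeta'| .
\]
So Lemma~\ref{le:kolm} applies to $2^{l/32}Y_l$ with $\eps=1/16$, uniformly in $l$ and $t$. Summing over $l$ proves \eqref{eq:qv}.

\smallskip\noindent\emph{The supremum of $M^*$.}
By \eqref{eq:M}, Lemma~\ref{le:kolm} applies to $t^{-1/2}M^*$ with $\eps=1/2$. Hence $\sup_\zeta M^*$ exceeds the maximum of $M^*$ over the grid $\mathcal G=t^{-4}\mathbb Z^2\cap\{|\zeta|\le t^4\}$ by $O(1)$ in $L^\rho_\omega$. A continuous Hilbert space valued martingale started at $0$ satisfies $\PP(M^*\ge r,\,[M]\le u)\le2e^{-r^2/2u}$, see \cite{KS91,Pin94}. Since $|\mathcal G|\lesssim t^{16}$, we get from \eqref{eq:qv}, for $u\ge32$ and any $\rho<\infty$,
\[
\PP\Big(\max_{\mathcal G}M^*\ge u\sqrt{\log t}\Big)\lesssim t^{16-u/2}+\PP\Big(\max_{\mathcal G}[M]>u\Big)\lesssim u^{-\rho}.
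\]
Thus $\|\sup_\zeta M^*\|_\rho\lesssim\sqrt{\log t}$. By \eqref{eq:a1} and \eqref{eq:norm}, this proves the upper bound in Theorem~\ref{th:endpoint}.

\subsection{The lower bound for $q=\infty$}

By \eqref{eq:fatou}, it remains to find, for each large $t$, a point $y$ such that
\begin{equation}\label{eq:lower}
\EE\sup_x|a_t(x,y)|\gtrsim\sqrt{\log t}.
\end{equation}

\noindent\emph{Step 1: a non-degenerate integrand.}
We first note that
\begin{equation}\label{eq:fast}
\|w(b_s(\cdot,y)-1)\|\to0\qquad\text{as }s\to\infty\text{ and }|y|/s\to\infty .
\end{equation}
To see this, multiply \eqref{eq:born} by $s^{1/2}$. The range $\sigma\ge s/2$ contributes $O(s^{-1/2})$. For each fixed $\sigma$, the functions $s^{1/2}wG^y_{s-\sigma}$ tend weakly to $0$ in $L^2$, and $\Sigma(\sigma)$ is compact. Dominated convergence on $\sigma\le s/2$ gives \eqref{eq:fast}.

Fix $\xi_1$ with $\widehat V(\xi_1)\ne0$. For constants $\xi_0>0$ and $\eta\in(0,1)$, set
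\[
L=\sqrt t,\quad I=[L,(1+\eta)L],\quad x_0=2\xi_0t,\quad y=2(\xi_1-\xi_0)L,\quad H_s=A_s(x_0,y).
\]
For $s\in I$ we have
\[
|\EE H_s|=(4\pi\tau)^{-1/2}\Big|\int e^{iz^2/4\tau-iz\gamma/2\tau}\,b_{t-s}(z,x_0)V(z)b_s(z,y)\dd z\Big|,\qquad \frac\gamma{2\tau}=\frac y{2s}+\frac{x_0}{2(t-s)} .
\]
Choose $\xi_0$ large, then $\eta$ small, and let $t$ be large. By \eqref{eq:fast} the two factors $b$ may be replaced by $1$ with a small error, and $\gamma/2\tau$ is close to $\xi_1$. Hence $|\EE H_s|\gtrsim L^{-1/2}$ on $I$. On the other hand, $\|H_s\|_\rho\lesssim L^{-1/2}$ by \eqref{eq:integrand}. By the Paley--Zygmund and Markov inequalities, there are $c_1,c_2>0$ independent of $t$ such that
\begin{equation}\label{eq:event}
\PP\Big(c_1\le\int_I|H_s|^2\dd s<c_2\Big)\ge c_1 .
\end{equation}

\noindent\emph{Step 2: reduction to a random Fourier integral.}
For $0\le\theta\le L^{-1/2}$, let $x_\theta=2t(\xi_0^2+\theta)^{1/2}$. Recall that
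\[
A_s(x,y)=\frac{-i}{G_t(x-y)}\int G_{t-s}(x-z)\,b_{t-s}(z,x)V(z)\,G_s(z-y)\,a_s(z,y)\dd z .
\]
For $s\in I$,
\[
\frac{(x_\theta-z)^2-(x_0-z)^2}{4(t-s)}=\theta t+\theta s+O(\theta\scal z).
\]
By the last bound in \eqref{eq:bbound}, we also have $\|b_{t-s}(\cdot,x_\theta)-b_{t-s}(\cdot,x_0)\|_{\kK^j}\lesssim\theta$. So there are deterministic unimodular numbers $u_\theta$ with
\[
\Big\|\int_IA_s(x_\theta,y)\dd B_s-u_\theta\int_Ie^{i\theta s}H_s\dd B_s\Big\|_{L^2_\omega}\lesssim L^{-1/2}.
\]
By \eqref{eq:rep}, the first integral is a difference of two conditional expectations of $a_t(x_\theta,y)$. With $N=\lfloor L^{1/20}\rfloor$, we conclude that for any $\theta_1,\dots,\theta_N\in[0,L^{-1/2}]$,
\begin{equation}\label{eq:reduce}
\EE\max_{l\le N}\Big|\int_Ie^{i\theta_ls}H_s\dd B_s\Big|\le2\,\EE\sup_x|a_t(x,y)|+O(1).
\end{equation}

\noindent\emph{Step 3: a second moment argument.}
Let $\widetilde H$ agree with $H$ until $\int_L^s|H_r|^2\dd r$ reaches $c_2$, and vanish afterwards. Put $X_l=\Re\int_Ie^{i\theta_ls}\widetilde H_s\dd B_s$. The covariations of these martingales are
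\[
C_{lm}=\frac12\Re\int_I\Big(e^{i(\theta_l-\theta_m)s}|\widetilde H_s|^2+e^{i(\theta_l+\theta_m)s}\widetilde H_s^2\Big)\dd s,\qquad |C_{lm}|\le c_2 .
\]
Let $\mathcal E=\max_{l,m}\big|C_{lm}-\frac12\delta_{lm}\int_I|\widetilde H_s|^2\dd s\big|$. Pick the $\theta_l$ independently and uniformly in $[0,L^{-1/2}]$. By Plancherel's theorem, the average of $\EE\mathcal E^2$ over this choice is at most a multiple of
\[
N^2L^{1/2}\,\EE\int_I|H_s|^4\dd s\lesssim N^2L^{-1/2}.
\]
Fix frequencies for which $\EE\mathcal E^2\lesssim N^2L^{-1/2}$.

Define $\lambda>0$ by $e^{c_2\lambda^2}=N^{1/2}$, so that $\lambda\asymp\sqrt{\log t}$. The stochastic exponentials $Z_l=\exp(\lambda X_l-\lambda^2C_{ll}/2)$ satisfy $\EE Z_l=1$ and $\EE Z_l^2\le N^{1/2}$. For $l\ne m$ we have $Z_lZ_m=Z_{lm}e^{\lambda^2C_{lm}}$, where $Z_{lm}$ is the stochastic exponential of $\lambda(X_l+X_m)$. It has mean $1$ and second moment at most $N^2$. By the Cauchy--Schwarz inequality,
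\[
|\EE Z_lZ_m-1|\le N\cdot\lambda^2N^{1/2}\|\mathcal E\|_{L^2_\omega}\lesssim\lambda^2N^{5/2}L^{-1/4}\longrightarrow0 .
\]
Hence $N^{-1}\sum_lZ_l\to1$ in $L^2_\omega$ as $t\to\infty$.

For large $t$, the following three things therefore happen together with probability at least $c_1/2$: the event in \eqref{eq:event} occurs, $\mathcal E\le c_1/4$, and $Z_l\ge\frac12$ for some $l$. In that case $\widetilde H=H$ and $C_{ll}\ge c_1/4$, so
\[
X_l\ge\frac{\lambda c_1}8-\frac{\log2}\lambda\gtrsim\sqrt{\log t}.
\]
Together with \eqref{eq:reduce}, this proves \eqref{eq:lower} and completes the proof of Theorem~\ref{th:endpoint}. In particular, \eqref{eq:decay} fails for $(d,q)=(1,\infty)$ and every $\rho$. With Proposition~\ref{pr:nodecay} and mass conservation, this also completes the proof of Theorem~\ref{th:main}. \qed

\end{document}
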